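\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{contribution}{Contribution}

\def\bbR{\mathbb{R}}
\def\bbZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\eps{\varepsilon}
\def\d{{\rm d}}
\def\sn{\mathsf{n}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}

\begin{document}

\title{Locating the Global Mode of an Arbitrary Density: \\ Tuning-Free Rates, Deviations, and Sample Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how accurately the global mode of a density on $\bbR^d$ can be located when the shape of the peak is unknown. If the density falls off like a power $\beta$ of the distance to its mode, the minimax rate is $n^{-1/(d+2\beta)}$. Arias-Castro, Qiao and Zheng attain it with a recursive histogram whose parameters must exceed thresholds that depend on the density. We attain it in linear time with no such parameter and without compact support, and we determine what this costs: the probability of erring by $t$ times the rate can be brought down to order $\exp(-t^{d+2\beta}/\ell(t))$ for any $\ell$ tending to infinity, but not for bounded $\ell$. We then drop the power law altogether. An affine equivariant method, given only a confidence level, locates the peak of any bounded density with a sample size that is explicit in the volumes of its superlevel sets. A lower bound of the same order holds over the densities with comparable volumes. Anisotropic and log-concave peaks are covered with no logarithmic loss.
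\end{abstract}

\section{Introduction}
\label{sec:intro}

A global mode of a bounded density $f$ on $\bbR^d$ is a point where $f$ is largest. Its estimation from an iid sample $X_1,\dots,X_n$ goes back to \cite{parzen} and \cite{chernoff}, who maximize a kernel density estimate; \cite{chacon} surveys what followed. Unlike a mean or a median, a mode can only be estimated by choosing a resolution at which to look at the data, and the right resolution depends on the shape of the peak.

Our starting point is the adaptation theorem of \cite{aqz}, according to which a recursively refined histogram achieves the minimax rate without knowing how fast the density decays from its mode. That theorem needs two tuning parameters to be large enough for the density at hand, and it needs the decay to follow one and the same power law from above, from below, and in every direction. In this paper we remove the first requirement, and then the second.

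\subsection{Working assumptions}
\label{sec:setting}

We work in two settings. The first is that of \cite{aqz}, less their assumption of compact support. For $\beta,h_0>0$ and $0<c_0<C_0$, let $\cF=\cF(\beta,c_0,C_0,h_0)$ be the class of densities with a mode $x_0$ such that
\begin{align}
f(x)&\ge f(x_0)-C_0\|x-x_0\|^\beta, &&\text{if } \|x-x_0\|\le h_0, \label{below}\\
f(x)&\le f(x_0)-c_0(\|x-x_0\|\wedge h_0)^\beta, &&\text{for all } x. \label{above}
\end{align}
We write $r_n:=n^{-1/(d+2\beta)}$.

In the second setting $f$ is any bounded density. With $M:=\sup f$, define
\[
\cL(s):=\{x: f(x)\ge(1-s)M\},\qquad H(s):=\text{the convex hull of }\cL(s).
\]
The goal is to return a point of $H(s)$ with $s$ small. Such a point is within the diameter of $H(s)$ of every mode, in every norm. If the superlevel sets are convex, it is a point where $f\ge(1-s)M$. We measure the peak from inside and from outside by
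\[
v(s):=M\sup\{|E| : E\subset\cL(s)\text{ an ellipsoid}\},\qquad
V(s):=\begin{cases}1\wedge M|H(s)|,& s<1/2,\\ 1,& s=1/2,\end{cases}
\]
where $|\cdot|$ denotes volume and $\sup\emptyset=0$. For $0<\eps\le1/16$ and $0<\delta\le1/2$, set
\begin{equation}
\label{complexity}
\sn_f(\eps,\delta):=\sup_{\eps\le s\le 1/16}\ \frac{1}{s^2v(s)}\,\log\frac{e+V(8s)/v(s)}{\delta},
\end{equation}
which is infinite when $v(\eps)=0$. About $1/s^2v(s)$ observations are needed to notice a bump of relative height $s$ and mass $v(s)$, and $V(8s)/v(s)$ counts the places where that bump could be.

\subsection{Convergence rates}

The rate $r_n$ was shown to be minimax by \cite{donoho} for $\beta=2$ and $d=1$, and by \cite{aqz} in general. Additional smoothness allows faster rates \citep{tsybakov}. Nearest neighbor estimators \citep{dasgupta} and estimators built on sparse random representations \citep{sinha} come within logarithmic factors of $r_n$ for quadratic peaks, and \cite{henneuse} treats several modes, each with a power law. For a univariate log-concave density with a quadratic peak, the mode of the maximum likelihood estimator is rate optimal \citep{balabdaoui}.

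Benchmarks that depend on the individual function are available in neighboring problems: locating the minimum of a convex regression function \citep{cai}, optimizing a smooth function from noisy queries \citep{wbs}, and estimating the center of a symmetric log-concave density \citep{wanggao}. We know of none for the mode of a general density.

\begin{contribution}
We give a method, depending on $d$ and $\delta$ only, that returns a point of $H(8\eps)$ with probability $1-\delta$ from $O(\sn_f(\eps,\delta))$ observations, for every bounded density $f$ and every $\eps$ (Theorem~\ref{thm:general}). No method does with fewer than $\sn_f(\eps,\delta)/5$ over the densities whose superlevel sets have volumes comparable to those of $f$ (Theorem~\ref{thm:general_lower}).
\end{contribution}

\subsection{Computational complexity}

\cite{aqz} show that their methods run in linear expected time, and that the minimax rate is out of reach in sublinear time. Our method for the classes $\cF$ also runs in linear expected time (Proposition~\ref{prp:time}). Our method for general densities optimizes over ellipsoids, and we leave open whether its guarantee can be had in linear time.

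\subsection{Parameter tuning}

\cite{klemela} selects a bandwidth by Lepski's method and shows that adapting to smoothness costs a logarithmic factor. \cite{paul} construct adaptive confidence sets for the mode of a univariate unimodal density, with width within a logarithmic factor of $r_n$.

The closest result to ours is Theorem~3 in the arXiv version of \cite{aqz}. Their method has a scale multiplier $b$ and a margin $\kappa$. For compactly supported $f\in\cF$, and provided that $b$ and $\kappa$ exceed a constant determined by the class, its error exceeds $tr_n$ with probability at most $A\exp(-t^{d+2\beta}/A)$. The proviso can be met by letting $b$ and $\kappa$ diverge, but the guaranteed error then becomes $\kappa b^2r_n$. So the theorem does not provide one estimator that has rate $r_n$ in all the classes.

\begin{contribution}
We provide such an estimator. For any prescribed $\ell(t)\to\infty$, its error exceeds $tr_n$ with probability at most $A\exp(-t^{d+2\beta}/\ell(t))$ (Theorem~\ref{thm:power}). This is best possible: an estimator that has rate $r_n$ in all the classes fails the bound $A\exp(-t^{d+2\beta}/A)$ at every density in them (Theorem~\ref{thm:power_lower}).
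\end{contribution}

We borrow several ideas. Closing in on the mode through shrinking windows is due to \cite{robertson} and \cite{sager79}, and its dyadic form to \cite{aqz}. Penalties that depend on the size of a set relative to the search region come from multiscale testing \citep{dumbgen}. Minimum volume sets were used for the mode by \cite{sager78}, and minimum volume ellipsoids for location by \cite{rousseeuw}. The impossibility of being optimal at all confidence levels at once has a precedent for the mean in \cite{devroye}. What we add is to let all resolutions compete inside each window, at a cost determined by the window and not by $n$.

\subsection{Content}

Section~\ref{sec:power} deals with the classes $\cF$ and Section~\ref{sec:general} with arbitrary bounded densities. Each presents a method, its performance, and an information bound. Auxiliary lemmas are stated and proved in the appendix.

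\subsection{Notation}

The dimension $d$ is fixed and $\|\cdot\|$ is the supnorm. We let $P$ be the distribution with density $f$, and $\bar f(S):=P(S)/|S|$. Ellipsoids are closed and have positive volume, and $uE$ is the dilation of $E$ by the factor $u$ about its own center. A dyadic cube of level $k$ is a set $2^{-k}(z+[0,1)^d)$ with $z\in\bbZ^d$. We put $\chi^2(g,f):=\int(g-f)^2/f$.

\section{Power behavior near the mode: tuning-free approach}
\label{sec:power}

In this section $f$ belongs to some class $\cF(\beta,c_0,C_0,h_0)$, and none of the four constants is known. We let $N(S)$ be the number of observations in $S$.

\subsection{Method}

The ratio $C_0/c_0$ dictates how fine the bins must be, compared with the current window, for the fullest bin to be close to the mode. Since that ratio is unknown, we consider bins of every depth $j$ and handicap them by a penalty $\psi_j$. Here $(\psi_j)_{j\ge0}$ is any fixed nondecreasing sequence with $\psi_j\ge2^{dj}$. The choice $\psi_j=2^{dj}$ already gives the minimax rate in every class. At stage $k$, a dyadic cube $Q$ of level $k+j$ receives the score
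\[
T_k(Q):=\frac{\sqrt{N(Q)}-\sqrt{\psi_j}}{\sqrt{n|Q|}},
\]
which is a lower confidence bound for $\bar f(Q)^{1/2}$.

\begin{algorithm}[ht]
\caption{Penalized Dyadic Search}
\label{alg:dyadic}
\begin{algorithmic}
\STATE {\bf Input:} sample $X_1,\dots,X_n$
\STATE Set $W_0:=\bbR^d$
\FOR{$k=0,1,\dots,\lceil\log_2n\rceil$}
\STATE Exit the loop if no dyadic cube $Q\subset W_k$ of level $\ge k$ has $T_k(Q)>0$
\STATE Let $\hat Q_k$ maximize $T_k$ among these cubes
\STATE Let $U_k$ be the union of the level-$k$ cube containing $\hat Q_k$ and its $3^d-1$ neighbors
\STATE Set $W_{k+1}:=W_k\cap U_k$
\ENDFOR
\STATE {\bf Return} any observation $\hat x$ in the last window
\end{algorithmic}
\end{algorithm}

Note that $W_{k+1}$ is a union of at most $3^d$ cubes of level $k$, has diameter at most $3\cdot2^{-k}$, and contains an observation. As in \cite{aqz}, an arithmetic operation, a rounding, or an access to a sparse array counts as one unit of time. So does reading $\psi_j$.

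\begin{proposition}
\label{prp:time}
For any density bounded by $M$, Algorithm~\ref{alg:dyadic} runs in expected time $O(n\log(2+M))$, with a constant that depends only on $d$.
\end{proposition}

\begin{proof}
At stage $k$, distribute the observations of $W_k$ among the cubes $U$ of level $k$. A subcube of $U$ of level $k+j$ has a positive score only if $2^{dj}\le N(U)$. We tabulate the counts at the deepest such level, in an array of size at most $N(U)$, and obtain the coarser counts by summation. This takes time $O(N(U))$, so the stage takes time $O(1+N(W_k))$.

For $k\ge1$, $N(W_k)$ is at most $3^d$ times the largest count of a cube of level $k-1$. Apply Lemma~\ref{lem:binomial}(b) with $p=M2^{-d(k-1)}\vee n^{-1}$, and then Lemma~\ref{lem:binomial}(a) with $t=3\log n$. This gives $\E N(W_k)\le n\wedge O(nM2^{-dk}+\log n)$, and it remains to sum over $k$.
\end{proof}

The accuracy of the method is expressed through
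\[
\Lambda(z):=\min_{j\ge0}\,(\psi_j+2^{-dj}z)\ \ge\ 2\sqrt z .
\]

\begin{theorem}
\label{thm:power}
For every class $\cF(\beta,c_0,C_0,h_0)$ there is a constant $A$, depending only on the class, $d$ and $(\psi_j)$, such that the output of Algorithm~\ref{alg:dyadic} satisfies
\begin{equation}
\label{power_bound}
\P\big(\|\hat x-x_0\|>tr_n\big)\le A\exp\big(-\Lambda(t^{d+2\beta})/A\big)
\end{equation}
for all $f\in\cF$, all $n$, and all $1\le t\le1/r_n$. Given any nondecreasing unbounded function $\ell:[1,\infty)\to[1,\infty)$, the sequence $(\psi_j)$ can be chosen, in terms of $\ell$ and $d$ alone, so that the right-hand side may be replaced by $A\exp(-t^{d+2\beta}/\ell(t))$.
\end{theorem}

If the support has diameter at most $D$, the error never exceeds $D$. Then \eqref{power_bound} extends to all $t\ge1$, with $A$ depending on $D$, and $\E\|\hat x-x_0\|^p=O(r_n^p)$ for every $p>0$.

\begin{proof}
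Here $M=f(x_0)$. By \eqref{below} and \eqref{above},
\[
M_0:=c_0h_0^\beta\le M\le M_1:=C_0h_0^\beta+(2h_0)^{-d}.
\]
Let $c:=c_0(1\wedge h_0)^\beta/(6\sqrt{M_1})$, so that $3c\le\sqrt M/2$. Fix an integer $j_0\ge0$ with $2^{-j_0}\le h_0$ and $C_02^{-j_0\beta}\le c\sqrt{M_0}$. For a stage $k$, write $r=2^{-k}$ and let $Q_k^*$ be the cube of level $k+j_0$ that contains $x_0$. Using $f/\sqrt M\le\sqrt f\le\sqrt M-(M-f)/(2\sqrt M)$, we get
\begin{equation}
\label{gap}
\sqrt{f}\ge\sqrt M-cr^\beta\ \text{ on } Q_k^*,\qquad
\sqrt{f(x)}\le\sqrt M-3cr^\beta\ \text{ if }\|x-x_0\|\ge r.
\end{equation}
Define $\tau_k:=\sqrt M-2cr^\beta>0$ and $y_k:=c^2nr^{d+2\beta}$. Call a dyadic cube of level $\ge k$ \emph{remote} if all its points are at distance at least $r$ from $x_0$ and, in case $k\ge1$, at most $6r$. Let $\Omega_k$ be the event that $T_k(Q_k^*)>\tau_k$ while $T_k(Q)\le\tau_k$ for every remote $Q$.

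\emph{The window keeps the mode.}
Suppose that $x_0\in W_k$ and that $\Omega_k$ holds. Then $Q_k^*\subset W_k$, so the loop continues and $T_k(\hat Q_k)>\tau_k$. Hence $\hat Q_k$ is not remote. As $W_k$ has diameter at most $6r$ when $k\ge1$, some point of $\hat Q_k$ is at distance less than $r$ from $x_0$. Therefore $x_0\in W_{k+1}$.

\emph{The cube at the mode.}
By \eqref{gap}, $T_k(Q_k^*)\le\tau_k$ implies
\[
\sqrt{N(Q_k^*)}\le\sqrt{nP(Q_k^*)}-\sqrt{2^{-dj_0}y_k}+\sqrt{\psi_{j_0}}.
\]
If $2^{-dj_0}y_k\ge4\psi_{j_0}$, this has probability at most $\exp(-2^{-dj_0}y_k/4)$ by Lemma~\ref{lem:binomial}(a).

\emph{The remote cubes.}
A remote cube $Q$ of level $k+j$ has $P(Q)\le p:=|Q|(\sqrt M-3cr^\beta)^2$, and $T_k(Q)>\tau_k$ means that
\[
\sqrt{N(Q)}>\sqrt{np}+\sqrt{\psi_j}+\sqrt{2^{-dj}y_k}.
\]
For any set of mass at most $p$, a count this large has probability at most $\exp(-\psi_j-2^{-dj}y_k)$. When $k\ge1$ there are at most $12^d2^{dj}$ such cubes. When $k=0$ there are infinitely many, but $p\ge2^{-dj}M_0/4$, so Lemma~\ref{lem:binomial}(b) merges them into at most $(1+8/M_0)2^{dj}$ sets of mass at most $p$. Thus, if $2^{-dj_0}y_k\ge4\psi_{j_0}$,
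\begin{equation}
\label{one_stage}
\P(\Omega_k^c)\le\exp(-2^{-dj_0}y_k/4)+A_1\sum_{j\ge0}2^{dj}\exp(-\psi_j-2^{-dj}y_k),
\end{equation}
where $A_1:=12^d+8/M_0$.

\emph{Summing over the stages.}
Let $y:=c^2(t/6)^{d+2\beta}$. We may assume that $t\ge6$ and $2^{-dj_0}y\ge4\psi_{j_0}$, since \eqref{power_bound} is otherwise trivial for $A$ large. Let $k_*$ be the largest $k$ with $2^{-k}\ge tr_n/6$, so that $0\le k_*\le\log_2n$. On $\Omega_0\cap\dots\cap\Omega_{k_*}$, both $x_0$ and $\hat x$ belong to $W_{k_*+1}$, whence $\|\hat x-x_0\|\le3\cdot2^{-k_*}<tr_n$.

We have $y_{k_*-i}\ge2^{di}y$. Also $\sum_{i\ge0}\exp(-2^{di}x)\le2e^{-x}$ for $x\ge1$, which gives $\sum_{i\ge0}\exp(-2^{d(i-j)}y)\le(j+2)\exp(-2^{-dj}y)$. Summing \eqref{one_stage},
\begin{align*}
\sum_{k\le k_*}\P(\Omega_k^c)
&\le2\exp(-2^{-dj_0}y/4)+A_1\sum_{j\ge0}(j+2)2^{dj}\exp(-\psi_j-2^{-dj}y)\\
&\le2e^{-\Lambda(y)/8}+A_1e^{-\Lambda(y)/2}\sum_{j\ge0}(j+2)2^{dj}\exp(-2^{dj}/2).
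\end{align*}
The last series converges, and $\Lambda(\theta z)\ge(\theta\wedge1)\Lambda(z)$ for $\theta>0$. This proves \eqref{power_bound}.

\emph{Choice of the penalties.}
Given $\ell$, take $\psi_j\ge e$ so large that $\ell(\log\psi_j)\ge4^{dj}$. Let $z=t^{d+2\beta}$ with $t$ large, and let $j_1$ be the largest $j$ with $\psi_j\le z$. Then $\Lambda(z)\ge2^{-dj_1}z$ and $4^{dj_1}\le\ell(\log z)\le\ell(t)$. So $\Lambda(z)/A\ge z/(A\sqrt{\ell(t)})\ge z/\ell(t)$ for all large $t$. Bounded values of $t$ are covered by enlarging $A$.
\end{proof}

\subsection{Information bound}

It is natural to try to get rid of $\ell$, which would recover the deviation bound of \cite{aqz} without their proviso. This cannot be done, even when $\beta$ is known. Say that a sequence of estimators $\hat x_n$ is \emph{rate adaptive} for the exponent $\beta$ if, for all $c_0,C_0,h_0$,
\[
\lim_{t\to\infty}\ \limsup_{n\to\infty}\ \sup_{f\in\cF(\beta,c_0,C_0,h_0)}\P_f\big(\|\hat x_n-x_0\|>tr_n\big)=0.
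\]

\begin{theorem}
\label{thm:power_lower}
Let $\hat x_n$ be rate adaptive for $\beta$, and let $f$ be any member of any class $\cF(\beta,c_0,C_0,h_0)$. For every $\eta>0$ there is $t_0$ such that
\[
\liminf_{n\to\infty}\P_f\big(\|\hat x_n-x_0\|>tr_n\big)\ge\tfrac14\exp(-\eta t^{d+2\beta})\quad\text{for all }t\ge t_0.
\]
\end{theorem}

\begin{proof}
We add to $f$ a narrow spike, which the estimator is obliged to find and which $f$ can mimic by chance. With $C_1:=C_0\vee Mh_0^{-\beta}$ we have $M-f(x)\le C_1\|x-x_0\|^\beta$ for all $x$. Let $B:=1+2^\beta C_1$ and $C:=B(1+\rho^{-\beta})$, where $\rho\in(0,1)$ is chosen below. Let $R:=3tr_n$, take a point $y$ with $\|y-x_0\|=R$, and define
\[
\tilde g(x):=\max\big\{f(x),\ M+R^\beta-C\|x-y\|^\beta\big\},\qquad \Delta:=\tilde g-f.
\]
Since $M+R^\beta-f(x)\le B(R^\beta+\|x-y\|^\beta)$, we have $0\le\Delta\le BR^\beta$, and $\Delta(x)=0$ when $\|x-y\|\ge\rho R$. For $n$ large, $Z:=\int\tilde g\in[1,2]$ and $f\ge M/2$ wherever $\Delta\ne0$. Let $g:=\tilde g/Z$.

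\emph{The class of $g$.}
We have
\[
\tilde g(y)-\tilde g(x)=\min\big\{C\|x-y\|^\beta,\ R^\beta+M-f(x)\big\}.
\]
By \eqref{above} and the inequality $\|x-y\|\wedge h_0\le R+(\|x-x_0\|\wedge h_0)$, both terms in the minimum are at least $2^{-\beta}(1\wedge c_0)(\|x-y\|\wedge h_0)^\beta$. So $g$ has its mode at $y$ and belongs to $\cF':=\cF(\beta,2^{-\beta-1}(1\wedge c_0),C,h_0)$, a class that depends on neither $t$ nor $n$.

\emph{The divergence.}
We compute
\[
n\chi^2(g,f)=\frac n{Z^2}\Big(\int\frac{\Delta^2}f-(Z-1)^2\Big)\le\frac{2nB^2R^{2\beta}(2\rho R)^d}{M}=\frac{2^{d+1}3^{d+2\beta}B^2}{M}\,\rho^d\,t^{d+2\beta}.
\]
Choose $\rho$ so that this is at most $\eta t^{d+2\beta}$.

By adaptivity over $\cF'$, there is $t_0$ such that, for $t\ge t_0$ and $n$ large, the event $\cA:=\{\|\hat x_n-y\|\le tr_n\}$ has $\P_g(\cA)\ge1/2$. Lemma~\ref{lem:testing} gives $\P_f(\cA)\ge\frac14\exp(-\eta t^{d+2\beta})$, and $\|\hat x_n-x_0\|\ge2tr_n$ on $\cA$.
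\end{proof}

The densities $f$ and $g$ have the same support, so the theorem holds just as well when compact support is imposed throughout.

\section{Arbitrary behavior near the mode: affine approach}
\label{sec:general}

We now assume only that $f$ is bounded. We ask for the optimal accuracy at a given confidence level $1-\delta$. By Theorem~\ref{thm:power_lower}, a method that achieves this has to be told $\delta$.

\subsection{Method}

A search over all ellipsoids calls for a penalty of order $\log n$. A search restricted to the ellipsoids within a factor $e^{O(\lambda)}$ of a given one calls only for a penalty of order $\lambda$. We therefore begin with $\lambda\approx\log n$ and halve $\lambda$ repeatedly, each time searching around the previous winner. At some unknown stage the neighborhood becomes too small to be trusted. The final choice among the winners is thus made on held-out data.

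Let $m:=\lfloor n/2\rfloor$. In this section, $N(S)$ counts the points among $X_1,\dots,X_m$ that lie in $S$, and $N'(S)$ those among $X_{m+1},\dots,X_{2m}$. Let $b\ge4$ be the constant of Lemma~\ref{lem:uniform}, and let $\gamma\ge d+3$ be a sufficiently large constant. Both depend only on $d$. Define
\[
\lambda_k:=2^k\big(\gamma+\log(1/\delta)\big),\qquad u_k:=e^{3\lambda_k},\qquad S_k(E):=\frac{\sqrt{N(E)}-2\sqrt{b\lambda_k}}{\sqrt{m|E|}},
\]
and let $K$ be the smallest $k\ge0$ with $\lambda_k\ge\log m$.

\begin{algorithm}[ht]
\caption{Ellipsoidal Search}
\label{alg:ellipsoid}
\begin{algorithmic}
\STATE {\bf Input:} sample $X_1,\dots,X_n$, confidence parameter $\delta$
\FOR{$k=K,K-1,\dots,0$}
\STATE Let $\cE_k$ consist of the ellipsoids $E$ with $N(E)\ge m/u_k$
\STATE If $k<K$, add to $\cE_k$ the ellipsoids $E\subset u_kG_{k+1}$ with $N(E)\ge N(G_{k+1})/u_k$
\STATE Let $G_k$ maximize $S_k$ over $\cE_k$
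\ENDFOR
\STATE Let $\hat G$ be the $G_k$ that maximizes $\big(\sqrt{N'(G_k)}-\sqrt{\lambda_k}\big)/\sqrt{m|G_k|}$
\STATE {\bf Return} the center $\hat x$ of $\hat G$
\end{algorithmic}
\end{algorithm}

An ellipsoid with a positive score contains more than $d$ observations, which are almost surely in general position. By compactness, the maximum defining $G_k$ is therefore attained whenever some score is positive. If none is, we let $G_k$ be the smallest ellipsoid containing $X_1,\dots,X_m$. Up to the breaking of ties, the method is affine equivariant.

\begin{theorem}
\label{thm:general}
There is a constant $A$, depending only on $d$, such that the following holds for every bounded density $f$, every $0<\eps\le1/16$ and every $0<\delta\le1/2$. If $n\ge A\,\sn_f(\eps,\delta)$, then with probability at least $1-\delta$ the output of Algorithm~\ref{alg:ellipsoid} satisfies
\[
\bar f(\hat G)\ge(1-3\eps)M\qquad\text{and}\qquad\hat x\in H(8\eps).
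\]
\end{theorem}

\begin{proof}
Rescaling the space changes neither the counts nor $v$ and $V$, and it multiplies all scores by a common factor. So we may assume that $M=1$. As $m\ge n/3$, the hypothesis gives, with $A_0=A/3$,
\begin{equation}
\label{hyp}
ms^2v(s)\ge A_0\log\frac{e+V(8s)/v(s)}{\delta}\qquad\text{for all }s\in[\eps,1/16].
\end{equation}
We take $A_0>36b\gamma$, and larger if needed. Since $\lambda_k\ge\gamma$, any constant that depends only on $d$, and not on $\gamma$, may be bounded by $e^{\lambda_k}$. We do so without further comment.

\emph{Reference ellipsoids.}
By \eqref{hyp}, $m\eps^2v(\eps)>36b\lambda_0$. Next let $v_1:=v(1/16)$. As $V(1/2)=1$, \eqref{hyp} gives $mv_1\ge256A_0\log(e+1/v_1)\ge256A_0$, so that
\[
\log m=\log(mv_1)+\log(1/v_1)\le\frac{mv_1}{256}\cdot\frac{\log(256A_0)+1}{A_0}.
\]
Since $\lambda_K\le\lambda_0\vee2\log m$, it follows for $A_0$ large that $ms^2v(s)>36b\lambda_K$ at $s=1/16$.

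Fix a finite grid in $[\eps,1/16]$ that contains both endpoints and in which each point is at least $7/8$ times the next. For $0\le k\le K$, let $s_k$ be the smallest grid point with $ms_k^2v(s_k)>36b\lambda_k$, and put
\[
a_k:=\frac{36b\lambda_k}{ms_k^2}.
\]
As $a_k<v(s_k)$, there is an ellipsoid $E_k\subset\cL(s_k)$ of volume $a_k$. We have $s_0=\eps$, $s_k\le s_{k+1}$ and $a_k\ge a_{k+1}/2$. Let $k_*$ be the largest $k\le K$ with $s_k=\eps$.

For $k>k_*$, let $s_k'$ be the grid point preceding $s_k$, and let $H_k:=H(8s_k')$. Then $\cL(s_k)\subset H_k$, and $f<1-7s_k$ outside $H_k$. By minimality of $s_k$ we have $m(s_k')^2v(s_k')\le36b\lambda_k$. This gives $v(s_k')\le2a_k$ and, through \eqref{hyp}, $V(8s_k')\le e^{\lambda_k}v(s_k')$. Hence
\begin{equation}
\label{hull}
1\wedge|H_k|\le2e^{\lambda_k}a_k,\qquad k_*<k\le K.
\end{equation}

\emph{The good event.}
Let $A_d$ be the constant of Lemma~\ref{lem:geometry}. If $k_*\le k<K$ and $|H_{k+1}|\le1$, let $J_{k+1}$ be the ellipsoid which that lemma associates with $H_{k+1}$, and let $W_k$ be the interior of $2A_du_kJ_{k+1}$. These sets are not random. We require, for all $k$:
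\begin{itemize}
\item[(i)] $\sqrt{N(E_k)}\ge\sqrt{mP(E_k)}-\sqrt{\lambda_k}$;
\item[(ii)] the conclusion of Lemma~\ref{lem:uniform} with $W=\bbR^d$, $w=1$ and $\lambda=\lambda_k$;
\item[(iii)] the same with $W=W_k$ and $w=|W_k|$, whenever $W_k$ is defined;
\item[(iv)] $\big|\sqrt{N'(G_k)}-\sqrt{mP(G_k)}\big|\le\sqrt{\lambda_k}$.
\end{itemize}
By Lemmas~\ref{lem:binomial} and~\ref{lem:uniform}, conditioning on $X_1,\dots,X_m$ for (iv), these all hold except with probability at most $5\sum_ke^{-\lambda_k}\le10e^{-\lambda_0}\le\delta$. We assume from now on that they do. From (i),
\begin{equation}
\label{oracle}
S_k(E_k)\ge\sqrt{1-s_k}-3\sqrt{\frac{b\lambda_k}{ma_k}}\ge1-\tfrac32s_k,\qquad\text{and so}\quad N(E_k)\ge\tfrac12ma_k.
\end{equation}

\emph{The invariant.}
We show by downward induction that, for $k_*\le k\le K$,
\begin{equation}
\label{invariant}
E_k\in\cE_k,\qquad\text{and}\qquad\sqrt{N(E)}\le\sqrt{mP(E)}+\sqrt{b\lambda_k}\ \text{ for all }E\in\cE_k.
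\end{equation}
First we record what \eqref{invariant} implies. With \eqref{oracle}, it yields
\begin{equation}
\label{quality}
\sqrt{\bar f(G_k)}-\sqrt{\frac{b\lambda_k}{m|G_k|}}\ \ge\ S_k(G_k)\ \ge\ 1-\tfrac32s_k.
\end{equation}
As $\bar f\le1$, the second term on the left is at most $\frac32s_k\le\frac3{32}$. Therefore
\begin{equation}
\label{consequences}
\bar f(G_k)\ge1-3s_k,\qquad|G_k|\ge a_k/81,\qquad\tfrac12m|G_k|\le N(G_k)\le2m|G_k|.
\end{equation}

For $k=K$ we have $N(E_K)\ge1\ge m/u_K$, and the second half of \eqref{invariant} follows from (ii).

Now let $k_*\le k<K$ and assume \eqref{invariant} at stage $k+1$. Write $G,H,a$ for $G_{k+1},H_{k+1},a_{k+1}$, and $\lambda$ for $\lambda_k$, so that $\lambda_{k+1}=2\lambda$. By \eqref{oracle}, $N(E_k)\ge ma/4$. The ellipsoids with $N(E)\ge m/u_k$ are covered by (ii). The other members of $\cE_k$ lie in $u_kG$ and, by \eqref{consequences}, satisfy
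\begin{equation}
\label{light}
N(E)\ge\tfrac12e^{-3\lambda}m|G|.
\end{equation}

Suppose first that $|H|>1$. Then \eqref{hull} gives $a\ge e^{-2\lambda}/2$. So $N(E_k)\ge m/u_k$, and $E_k\in\cE_k$. Moreover $|G|\ge e^{-2\lambda}/162$, so \eqref{light} implies $N(E)\ge e^{-6\lambda}m$, and (ii) covers all of $\cE_k$.

Suppose next that $|H|\le1$. Then $|H|\le2e^{2\lambda}a\le162e^{2\lambda}|G|$. Also
\[
7s_{k+1}|G\setminus H|\le\int_G(1-f)\le3s_{k+1}|G|,
\]
so $|G\cap H|\ge\frac47|G|$ and Lemma~\ref{lem:geometry} applies. Part (b) gives
\[
E_k\subset\cL(s_{k+1})\subset H\subset162A_de^{2\lambda}G\subset u_kG.
\]
In addition,
\[
N(G)\le2m|G|\le\tfrac72m|H|\le7e^{2\lambda}ma\le28e^{2\lambda}N(E_k)\le u_kN(E_k).
\]
So $E_k\in\cE_k$. Part (c) gives $u_kG\subset W_k$ and
\[
|W_k|\le(2dA_du_k)^d|H|\le162(2dA_d)^de^{(3d+2)\lambda}|G|.
\]
Thus \eqref{light} implies $N(E)\ge e^{-(3d+6)\lambda}m|W_k|$, and (iii) covers the remaining members of $\cE_k$. This completes the induction.

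\emph{The final selection.}
We use (iv) for $\hat G$, then the definition of $\hat G$, then (iv) for $G_{k_*}$, and finally \eqref{quality} together with $b\ge4$:
\[
\sqrt{\bar f(\hat G)}\ \ge\ \sqrt{\bar f(G_{k_*})}-2\sqrt{\frac{\lambda_{k_*}}{m|G_{k_*}|}}\ \ge\ 1-\tfrac32\eps.
\]
Hence $\bar f(\hat G)\ge1-3\eps$. It follows that at most a fraction $3/8$ of $\hat G$ lies outside $H(8\eps)$, and Lemma~\ref{lem:geometry}(a) places $\hat x$ in $H(8\eps)$.
\end{proof}

\subsection{Information bound}

A lower bound at a given $f$ must refer to a class around $f$. We use subscripts to indicate the density, and let $\cG(f)$ be the class of bounded densities $g$ such that
\begin{equation}
\label{class}
V_g(r)\le V_f(r)\quad\text{and}\quad v_g(r)\ge\frac{v_f(r/9)}{80\,d^d},\qquad\text{for all }0<r\le1/2.
\end{equation}
This class contains $f$. Passing from $f$ to $\cG(f)$ is the analog, for volumes, of multiplying $C_0$ by a constant in \eqref{below}.

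\begin{theorem}
\label{thm:general_lower}
Let $0<\eps\le1/16$ and $0<\delta\le1/2$, and let $f$ be any bounded density with $v_f(\eps)>0$. If an estimator based on $n$ observations satisfies $\P_g(\hat x\in H_g(8\eps))\ge1-\delta$ for all $g\in\cG(f)$, then $n\ge\sn_f(\eps,\delta)/5$. The same is true if only the $g\in\cG(f)$ with convex superlevel sets are considered.
\end{theorem}

\begin{proof}
The idea is to hide a spike on a plateau. Fix $s\in[\eps,1/16]$ and let $a:=v_f(s)$, $w:=V_f(8s)$ and $\sigma:=9s\le9/16$. Since $f$ integrates to one, $v_f(r)\le1/(1-r)$. Also $v_f(r)\le M|H_f(r)|$. Therefore
\begin{equation}
\label{vV}
v_f(r)\le\tfrac{12}{11}V_f(r')\qquad\text{if }r\le1/12\text{ and }r\le r'\le1/2.
\end{equation}
In particular $a\le\frac{12}{11}w$.

\emph{The densities.}
Cut the box $\Pi:=[0,w/4]\times[0,1]^{d-1}$ into $q:=\lceil12+4w/a\rceil$ congruent slices $\Pi_1,\dots,\Pi_q$. Each has volume
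\[
\frac w{4q}\ge\frac a{52a/w+16}>\frac a{80}.
\]
For each $i$, define closed boxes $B_{i,r}$ for $0<r\le1$, all dilations being about centers:
\begin{itemize}
\item for $r<\sigma$, the dilate of $\Pi_i$ of volume $v_f(r/9)/80$ (a point if this is zero);
\item for $\sigma\le r<3/4$, the dilate of $\Pi$ of volume $\frac14(w\vee v_f(r/9))\le\frac3{11}$;
\item for $r\ge3/4$, the one dilate of $\Pi$ that makes $\int_0^1|B_{i,r}|\,\d r=1$.
\end{itemize}
The last box has volume greater than $3$, so the boxes increase with $r$. For $r\ge\sigma$ they do not depend on $i$. The function
\[
g_i(x):=\int_0^1\mathbf{1}\{x\in B_{i,r}\}\,\d r
\]
is a density with maximum $1$, and its superlevel sets are the boxes
\[
\{g_i\ge1-r\}=\bigcap_{r'>r}B_{i,r'}\supset B_{i,r},\qquad0<r<1.
\]
A box contains an ellipsoid with at least $d^{-d}$ times its volume, which gives the second condition in \eqref{class}. The first is trivial for $r=1/2$. For $r<1/2$, it follows from $V_{g_i}(r)\le|B_{i,r'}|$ with $r'$ slightly above $r$, using \eqref{vV} and the fact that $w\le V_f(r)$ when $r\ge\sigma$. So $g_i\in\cG(f)$.

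\emph{Testing.}
As $8\eps<\sigma$, the set $H_{g_i}(8\eps)$ lies in the interior of $\Pi_i$. The events $\cA_i:=\{\hat x\in H_{g_i}(8\eps)\}$ are thus disjoint. Since $\P_{g_1}(\cA_1)\ge1-\delta$, some $i\ne1$ has $\P_{g_1}(\cA_i)\le\delta/(q-1)$, while $\P_{g_i}(\cA_i)\ge1/2$.

The densities $g_i$ and $g_1$ differ by at most $\sigma$, and only on a subset of $\Pi$ of volume at most $2a/80$. On $\Pi$ we have $g_1\ge1-\sigma\ge7/16$. Hence
\[
\chi^2(g_i,g_1)\le\frac{2a}{80}\cdot81s^2\cdot\frac{16}7\le5s^2a.
\]
Lemma~\ref{lem:testing} now gives
\[
5ns^2a\ge\log\frac{q-1}{4\delta}\ge\log\frac{e+w/a}{\delta}.
\]
Taking the supremum over $s$ finishes the proof.
\end{proof}

Thus, at every $f$, Algorithm~\ref{alg:ellipsoid} needs no more observations, up to a factor depending on $d$, than the best method designed with knowledge of $\cG(f)$ needs over that class. If moreover $v_f(s)\le Dv_f(s/9)$ for $s\in[\eps,1/16]$, then $\sn_g\lesssim\sn_f$ for all $g\in\cG(f)$. In that case $\sn_f(\eps,\delta)$ is the minimax sample size over $\cG(f)$, up to a factor depending on $d$ and $D$.

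\subsection{Examples}

In the first two examples, $f$ stays bounded away from $f(x_0)$ outside each neighborhood of $x_0$, the constants depend on $f$, and $\log(1/\delta)\le n/A$ with $n$ large.

\paragraph{Anisotropic peaks}
Suppose that $f(x_0)-f(x)\asymp\sum_i|\xi_i(x-x_0)|^{\beta_i}$ near $x_0$, where the linear coordinates $\xi_1,\dots,\xi_d$ and the exponents $\beta_i>0$ are unknown. For small $s$, $\cL(s)$ lies between two boxes with sides of order $s^{1/\beta_i}$ in these coordinates. So $v(s)\asymp V(8s)\asymp s^\nu$ with $\nu:=\sum_i1/\beta_i$, and $\sn_f(\eps,\delta)\asymp\eps^{-2-\nu}\log(1/\delta)$. With probability at least $1-\delta$,
\[
|\xi_i(\hat x-x_0)|\le A\Big(\frac{\log(1/\delta)}n\Big)^{1/(\beta_i(2+\nu))}\qquad\text{for all }i.
\]
When all the exponents equal $\beta$, this is the deviation bound of \cite{aqz} at level $\delta$, now without tuning. For a peak shaped like $1-x_1^2-x_2^4$, in any orientation, the two rates are $n^{-2/11}$ and $n^{-1/11}$.

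\paragraph{Unequal exponents}
Suppose that \eqref{above} holds with $\beta$, but \eqref{below} only with some $\alpha<\beta$. Then $v(s)\gtrsim s^{d/\alpha}$ and $V(s)\lesssim s^{d/\beta}$, so $\sn_f(\eps,\delta)\lesssim\eps^{-2-d/\alpha}\log(1/\eps\delta)$. With probability at least $1-\delta$,
\[
\|\hat x-x_0\|\le A\Big(\frac{\log(n/\delta)}n\Big)^{\alpha/(\beta(d+2\alpha))}.
\]
When the two volume bounds are of the right order, Theorem~\ref{thm:general_lower} shows that the factor $\log(1/\eps)$ is needed over $\cG(f)$.

\paragraph{Log-concave densities}
Let $f$ be log-concave and upper semicontinuous, and let $\Phi:=\log(M/f)$. Convexity gives $|\{\Phi\le t\}|\le(t/t')^d|\{\Phi\le t'\}|$ for $t\ge t'>0$. Hence $|\cL(8s)|\le16^d|\cL(s)|$ for $s\le1/16$. From $1=M\int_0^\infty e^{-t}|\{\Phi\le t\}|\,\d t$ we also get $M|\cL(s)|\gtrsim s^d$. By John's theorem, $v(s)\ge d^{-d}M|\cL(s)|$. So $V(8s)/v(s)$ is bounded and, with constants depending only on $d$,
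\[
\sn_f(\eps,\delta)\asymp\frac{\log(1/\delta)}{\eps^2M|\cL(\eps)|}\lesssim\frac{\log(1/\delta)}{\eps^{d+2}}.
\]
In particular, with probability at least $1-\delta$, $f(\hat x)\ge\big(1-A(\log(1/\delta)/n)^{1/(d+2)}\big)M$, where the same $A$ serves for all log-concave densities on $\bbR^d$.

\appendix

\section{Auxiliary results}

Part (a) of the first lemma is a version of the inequalities of \cite{okamoto}.

\begin{lemma}
\label{lem:binomial}
(a) If $N$ is binomial with mean $\mu$ and $t>0$, each of the events $\sqrt N\ge\sqrt\mu+\sqrt t$ and $\sqrt N\le\sqrt\mu-\sqrt t$ has probability at most $e^{-t}$.

(b) Countably many disjoint sets, each of mass at most $p$, can be merged into at most $1+2/p$ sets of mass at most $p$.
\end{lemma}

\begin{proof}
(a) We have $\E e^{\theta N}\le\exp(\mu(e^\theta-1))$. For $x,\mu>0$, apply Chernoff's bound with $e^\theta=\sqrt{x/\mu}$ and use $\theta\ge1-e^{-\theta}$. This bounds $\P(N\ge x)$ when $x\ge\mu$, and $\P(N\le x)$ when $x\le\mu$, by $\exp(-(\sqrt x-\sqrt\mu)^2)$. The cases $x=0$ and $\mu=0$ are immediate.

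(b) Put each set in turn into the first group that has room for it, opening a new group if there is none. At any time, at most one group has mass $p/2$ or less, and the total mass is at most one.
\end{proof}

The next lemma is the change of measure behind the inequality of \cite{brown}.

\begin{lemma}
\label{lem:testing}
If an event $\cA$ based on $n$ observations has $\P_g(\cA)\ge1/2$, then $\P_f(\cA)\ge\frac14\exp(-n\chi^2(g,f))$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $\P_g(\cA)^2\le\P_f(\cA)(1+\chi^2(g,f))^n$.
\end{proof}

\begin{lemma}
\label{lem:uniform}
There is $b\ge4$, depending only on $d$, with the following property. Let $N$ count $m$ iid draws from $P$. Let $W$ be an open set, let $w>0$ satisfy $w\ge P(W)$, and let $\lambda\ge1$. With probability at least $1-e^{-\lambda}$, every ellipsoid $E\subset W$ with $N(E)\ge e^{-(3d+6)\lambda}mw$ satisfies $\sqrt{N(E)}\le\sqrt{mP(E)}+\sqrt{b\lambda}$.
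\end{lemma}

\begin{proof}
We use two known facts. Consider a countable class of subsets of $W$, of VC dimension at most $D$, each of mass at most $q$. Let $Z$ be the supremum of $|N(S)-mP(S)|$ over the class, and let $L:=\log(e+P(W)/q)$. First,
\[
\E Z\le A_D\big(\sqrt{mqL}+L\big),
\]
with $A_D$ depending only on $D$. This is Corollary~5.1 of \cite{cck} with the indicator of $W$ as envelope; see also \cite{gine}. Second, the inequality of \cite{bousquet} implies that
\[
\P\big(Z>2\E Z+\sqrt{2mqt}+\tfrac43t\big)\le e^{-t},\qquad t>0.
\]

Ellipsoids are sublevel sets of quadratic polynomials, so their VC dimension is bounded in terms of $d$. Let $q_i:=2^{1-i}w$ for $0\le i\le I:=\lceil\log_2(8e^{(3d+6)\lambda})\rceil$. Let $Z_i$ be the above supremum over the ellipsoids $E\subset W$ with $P(E)<q_i$. It equals the supremum over those with rational coefficients, by approximation from outside. Apply the two facts with $t=\lambda+\log(I+1)$, noting that $L$ and $t$ are both $O(\lambda)$. With probability at least $1-e^{-\lambda}$,
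\[
Z_i\le A_1\big(\sqrt{mq_i\lambda}+\lambda\big)\qquad\text{for all }i\le I,
\]
where $A_1\ge1$ depends only on $d$.

Take $E$ as in the statement. If $P(E)\ge q_I$, choose $i$ with $q_i/2\le P(E)<q_i$. Then $N(E)\le(\sqrt{mP(E)}+A_1\sqrt\lambda)^2$. If $P(E)<q_I$, then $mq_I\le N(E)/4$ gives
\[
\sqrt{N(E)}\le\sqrt{mq_I}+A_1\sqrt\lambda\le\tfrac12\sqrt{N(E)}+A_1\sqrt\lambda.
\]
In both cases the claim holds with $b=4A_1^2$.
\end{proof}

\begin{lemma}
\label{lem:geometry}
There is $A_d\ge1$, depending only on $d$, with the following property. Let $G$ be an ellipsoid and $H$ a convex set with $|G\cap H|\ge\frac47|G|$. Then:
\begin{itemize}
\item[(a)] the center of $G$ belongs to $H$;
\item[(b)] if $|H|<\infty$, then $H\subset(A_d|H|/|G|)\,G$;
\item[(c)] if $|H|<\infty$, there is an ellipsoid $J$, depending only on $H$, such that $|J|\le d^d|H|$ and $uG\subset A_duJ$ for all $u\ge1$.
\end{itemize}
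\end{lemma}

\begin{proof}
By affine invariance we may take $G$ to be the Euclidean unit ball. Let $\omega_d$ be its volume, with $\omega_0=1$. The set $G\cap H\cap(-H)$ is convex and symmetric, and has volume at least $\omega_d/7$. Its half-width in any direction is therefore at least $\omega_d/(14\omega_{d-1})$. Hence $\rho G\subset H$ with $\rho:=\omega_d/(15\omega_{d-1})$, which gives (a).

If $x\in H$ is nonzero, then $H$ contains the cone with apex $x$ and base $\rho G\cap x^\perp$. So $\|x\|_2\,\rho^{d-1}\omega_{d-1}/d\le|H|$, which gives (b).

By the theorem of \cite{john}, a bounded convex set $H$ with nonempty interior lies in an ellipsoid $J$ with $|J|\le d^d|H|$. Let $z$ be the center of $J$. As $\rho G\subset J$, and both $\rho G$ and $J-z$ are symmetric and convex, we have $\rho G\subset J-z$. Also $-z\in J-z$. So $uG-z\subset(1+u/\rho)(J-z)$, which gives (c).
\end{proof}

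\end{document}
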